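\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[centertableaux]{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbf C}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\DD}{\mathsf D}
\newcommand{\FF}{\mathsf F}
\newcommand{\ov}{\overline}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{A Littlewood--Richardson rule for Specht modules of chordal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a positive rule for decomposing the Specht module of any diagram that records reachability in an acyclically oriented chordal graph, and we prove that these modules have Specht series in every characteristic. The class contains all northwest diagrams and all forest diagrams, and it is closed under repeating rows and columns and under gluing along chains. The rule writes each multiplicity as a sum of products of Schubert structure constants. By a theorem of Hodges and Yin, it places the multiplicities in $\#\mathrm P$.
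\end{abstract}

\section{Introduction}

The Littlewood--Richardson rule describes how the Specht module of a skew Young diagram decomposes:
\[S^{\lambda/\mu} \cong \bigoplus_\nu c^\lambda_{\mu\nu}\, S^\nu.\]
James and Peel \cite{JamesPeel} showed that this survives in positive characteristic, provided that the direct sum is replaced by a \emph{Specht series}, a filtration whose successive quotients are the modules $S^\nu$. A Specht module $S^D$ can be attached to any finite set of boxes $D$, and the main problem about these modules is to extend the two results: to find a positive rule for the multiplicities, and to decide whether there is a Specht series.

Such extensions have been found for permutation diagrams \cite{Kraskiewicz} and column-convex diagrams \cite{RS1}. Reiner and Shimozono \cite{RS2} gave a rule for percentage-avoiding diagrams, among them the northwest diagrams, using the connection with Demazure modules studied by Magyar \cite{Magyar}. Pawlowski \cite{Pawlowski} identified the multiplicities for certain affine permutation diagrams with Schubert coefficients of positroid varieties. In all of these cases the diagram is organized along a line or a circle. Liu \cite{LiuForests} showed that forest diagrams, which have no such organization, also behave well, and in \cite{LiuBranching} he gave a common explanation of the branching rules for northwest diagrams and forests. That paper ends by asking for a natural class of completely branching diagrams that contains both, and for a formula for the decomposition of $S^D$ beyond the northwest case.

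In this paper we solve the decomposition problem, and construct Specht series, for a class of diagrams that are organized along a tree. Take a chordal graph, orient it acyclically, and place rows and columns at its vertices. The associated \emph{network diagram} has a box in row $a$ and column $c$ when there is a directed path from $a$ to $c$. Our main result (Theorem~\ref{thm-main}) says that the Specht module of a network diagram has a Specht series in every characteristic, with multiplicities given by a subtraction-free formula in the structure constants of Schubert polynomials. These constants have recently received counting rules, by Lam \cite{Lam} and by Hodges and Yin \cite{HodgesYin}. The latter rule can be verified in polynomial time, so the same is true of ours. We do not know whether every completely branching diagram is a network diagram.

The difficulty lies at the branch points of the tree, where one has to take a tensor product of two modules for a Borel subgroup. Demazure modules are badly behaved under this operation \cite{Hodges}. The modules of Kra\'skiewicz and Pragacz \cite{KP} are well behaved, by a theorem of Watanabe \cite{Watanabe}, but a flagged module of a diagram need not be filtered by them. Our approach is to list the rows \emph{and} the columns of $D$ in a single word, and to attach a module to the complement of $D$ inside the resulting staircase. We show that these modules are filtered by Kra\'skiewicz--Pragacz modules, that shuffling two words corresponds to a tensor product, and that moving a row past a column corresponds to a divided difference.

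Background is collected in \S2. The operations on Borel modules are developed in \S3. In \S4 we show that they suffice to build any network diagram, prove the main theorem, and compare it with earlier results. Some open questions are listed in \S5.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. All modules are finite-dimensional, and modules for algebraic groups are rational. We use \cite{Jantzen} as a reference for algebraic groups and \cite{Macdonald} for Schubert polynomials.

\subsection{Specht modules and Weyl modules}
A \emph{diagram} is a subset $D \subset [r] \times [m]$, where empty rows and columns are allowed. We write $n = |D|$ and $D_c = \{a : (a,c) \in D\}$. If $R(D)$ is the row symmetrizer and $\ov C(D)$ is the column antisymmetrizer of $D$, then the \emph{Specht module} is $S^D = \kk[S_n]\ov C(D)R(D)$. It is the span of the polytabloids inside the permutation module on row tabloids.

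Let $V_j$ be the span of basis vectors $e_1, \dots, e_j$. For a set $A$ of indices, let $e_A$ be the wedge of the $e_a$ with $a \in A$. The \emph{Weyl module} $W_D$ is the $\GL_r$-submodule of $\bigotimes_c \Lambda^{|D_c|}V_r$ generated by $e_D = \bigotimes_c e_{D_c}$. Up to isomorphism it is unchanged by permuting rows or columns. For a Young diagram $\lambda$, it is the usual Weyl module $W_\lambda$, with character $s_\lambda(x_1, \dots, x_r)$. A \emph{Weyl filtration} is a filtration with quotients of the form $W_\lambda$.

The coordinates of the vector $g e_D$ are the products of minors
\[\prod_c \det (g_{ta})_{t \in J_c,\ a \in D_c}, \qquad J_c \subset [r], \quad |J_c| = |D_c|.\]
Their span is the \emph{Schur module} of $D$, which is therefore the contravariant dual of $W_D$. We record two standard consequences.

\begin{lem} \label{lem-schur}
\begin{enumerate}[(a)]
\item Suppose that $r \geq n$ and that $W_D$ has a Weyl filtration in which $W_\lambda$ occurs $c_\lambda$ times. Then $S^D$ has a Specht series in which $S^\lambda$ occurs $c_\lambda$ times.
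\item If $D'$ is obtained from $D$ by appending empty rows, then $\ch W_D$ is obtained from $\ch W_{D'}$ by setting $x_i = 0$ for $i>r$.
\end{enumerate}
\end{lem}
\begin{proof}
The weight space of weight $(1^n)$ in the Schur module is spanned by the products for which the sets $J_c$ partition $[n]$. Identifying monomials with tabloids, these products are the polytabloids up to sign. Thus the exact functor that takes this weight space of the contravariant dual sends $W_D$ to $S^D$ and $W_\lambda$ to $S^\lambda$, which proves (a). For (b), the weight spaces supported on $[r]$ are spanned by the products with all $J_c \subset [r]$.
\end{proof}

Let $\ov D$ be the complement of $D$ in $[r] \times [m]$. Write $M^\theta$ for the twist of a $\GL_r$-module $M$ by the inverse transpose. The isomorphisms $\Lambda^{r-b}V_r \cong (\Lambda^b V_r)^* \otimes \det$ give the complementation symmetry
\begin{equation} \label{eq-complement}
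W_D \cong (W_{\ov D})^\theta \otimes {\det}^{m}.
\end{equation}
For a partition $\lambda$ that fits in $[r] \times [m]$, the complement is a rotation of the partition $\lambda^\vee = (m-\lambda_r, \dots, m-\lambda_1)$.

\subsection{Schubert polynomials}
Let $\partial_i f= (f - s_if)/(x_i - x_{i+1})$. The Schubert polynomials $\Sch_w$ are linearly independent, and $\partial_i \Sch_w$ equals $\Sch_{ws_i}$ if $w(i)>w(i+1)$ and vanishes otherwise. Their structure constants are defined by $\Sch_u\Sch_v = \sum_w c^w_{u,v}\Sch_w$.

\begin{thm}[{\cite[Theorem 1.1]{HodgesYin}}] \label{thm-HY}
The function that sends permutations $u,v,w \in S_N$, given in one-line notation, to $c^w_{u,v}$ belongs to $\#\mathrm P$. That is, it counts the strings of polynomial length that pass a polynomial-time test.
\end{thm}

Two families of permutations will appear in our rule. First, let $I = \{i_1 < \dots < i_p\} \subset [N]$ and $u \in S_p$. Define $u^I \in S_N$ by putting $u^I(i_t) = u(t)$ and filling the other positions with $p+1, \dots, N$ in increasing order. Such permutations are familiar from the work of Bergeron and Sottile \cite{BergeronSottile} on direct sums of flags. We write $\iota_I$ for the linear map $\Sch_u \mapsto \Sch_{u^I}$.

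Second, for $\lambda$ fitting in $[r]\times[m]$, let $w_\lambda \in S_{r+m}$ be the permutation that lists the numbers $m+i-\lambda_i$ ($1 \leq i \leq r$) in decreasing order, followed by the remaining numbers in decreasing order. Let $z$ be the longest element of $S_r \times S_m$, and let $\partial_z$ be the corresponding product of divided differences. Then $w_\lambda z$ is the Grassmannian permutation of shape $\lambda^\vee$ with no descent outside $\{r\}$. For $w \in S_{r+m}$ we have
\begin{equation} \label{eq-grass}
\partial_z \Sch_w =
\begin{cases}
\Sch_{w_\lambda z} = s_{\lambda^\vee}(x_1, \dots, x_r) & \text{if } w = w_\lambda \text{ for some } \lambda,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Kra\'skiewicz--Pragacz modules}
Let $B$ be the group of invertible upper triangular matrices, of a size large enough for all the permutations that we meet. Each $V_j$ is a $B$-module.

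\begin{defn}
A \emph{pattern} of size $N$ is a set $H$ of pairs $(i,j)$ with $1 \leq i<j \leq N$. Put $H_j = \{i : (i,j) \in H\}$, and let
\[T_H = \bigotimes_{j=1}^N \Lambda^{|H_j|}V_{j-1}, \qquad e_H = \bigotimes_{j=1}^N e_{H_j}.\]
We write $K_H$ for the $B$-submodule of $T_H$ generated by $e_H$.
\end{defn}

If $H$ is the inversion set $\Inv(w) = \{(i,j) : i<j,\ w(i)>w(j)\}$, then $K_w = K_H$ is the \emph{KP module} of $w$. A $B$-module is \emph{KP-filtered} if it has a filtration whose successive quotients are KP modules. The zero module is included.

\begin{thm}[Kra\'skiewicz--Pragacz; Watanabe] \label{thm-KP}
The character of $K_w$ is $\Sch_w$. For all $u$ and $v$, the module $K_u \otimes K_v$ is KP-filtered.
\end{thm}

The first statement is \cite[Theorem 4.1 and Remark 5.3]{KP}. The second is the main theorem of \cite{Watanabe}; for a proof over any infinite field, see \cite[Proposition 2.8 and \S5]{Lam}. It follows that tensor products of KP-filtered modules are KP-filtered. The multiplicities in a KP filtration are the coefficients in the Schubert expansion of the character.

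For $0 \leq b \leq j$, the module $\Lambda^b V_j$ is a KP module, with inversion set $\{(i,j+1) : j-b<i\leq j\}$. Hence every tensor product of such modules is KP-filtered, and in particular so is $T_H$. If $H$ has size $N$ and $K_w$ is a subquotient of $T_H$, then $w \in S_N$. Indeed, the Lehmer code of $w$ is a weight of $K_w$, and the $i$th entry of any weight of $T_H$ is at most $\max(N-i,0)$.

\section{Pure patterns}

To know that $K_H$ is KP-filtered is not enough for an induction. We will also keep track of how it sits inside $T_H$.

\begin{defn}
A submodule $K \subset T$ is \emph{pure} if both $K$ and $T/K$ are KP-filtered. A pattern $H$ is \emph{pure} if $K_H \subset T_H$ is pure.
\end{defn}

In this section we give three operations that preserve purity, and we show that purity of a suitable pattern produces a Weyl filtration of $W_D$.

\subsection{Divided differences}
Let $P_i \supset B$ be the minimal parabolic subgroup for $s_i$. For a $B$-module $M$, put
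\[\FF_i M = (\Ind_B^{P_i} M^*)^*, \qquad \FF_i'M = (R^1\Ind_B^{P_i} M^*)^*.\]
We use the following standard properties of these functors \cite[I.3, I.4, II.5]{Jantzen}.
\begin{itemize}
\item A short exact sequence $0 \to L \to M \to Q \to 0$ gives an exact sequence
\[0 \to \FF_i'L \to \FF_i'M \to \FF_i'Q \to \FF_iL \to \FF_iM \to \FF_iQ \to 0.\]
\item There is a natural map $M \to \FF_iM$ whose image generates $\FF_iM$ over $P_i$.
\item If $Z$ is a $P_i$-module, then $\FF_iZ = Z$ and $\FF_i'Z = 0$. Both functors vanish on $Z \otimes x_i^{-1}$, where $x_i$ denotes the one-dimensional module with that character.
\item $\ch \FF_iM - \ch \FF_i'M = \partial_i(x_i \ch M)$.
\end{itemize}
Define $\DD_iM = \FF_i(M \otimes x_i^{-1})$ and $\DD_i'M = \FF_i'(M \otimes x_i^{-1})$. Then $\ch \DD_iM - \ch \DD_i'M = \partial_i \ch M$.

We will apply these functors in the following situation. Let $Z$ be a $P_i$-module, and put
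\begin{equation} \label{eq-T}
T = Z \otimes \Lambda^b V_i, \qquad T^\flat = Z \otimes \Lambda^{b-1}V_{i-1},
\end{equation}
with $T^\flat = 0$ if $b=0$. Since $V_j$ is a $P_i$-module for $j \neq i$, so is $T^\flat$, and every $T_H$ has the form of $T$. Contraction with $e_i^*$ in the last factor gives a $B$-linear map $\kappa\colon T \otimes x_i^{-1} \to T^\flat$. For a submodule $K \subset T$, let $K^\flat$ be the $P_i$-submodule of $T^\flat$ generated by $\kappa(K)$.

\begin{lem} \label{lem-contract}
We have $\DD_iT \cong T^\flat$. For every submodule $K \subset T$, we have $\DD_i'K=0$, and the image of $\DD_iK$ in $T^\flat$ is $K^\flat$.
\end{lem}
\begin{proof}
The map $\kappa$ is surjective with kernel $Z \otimes \Lambda^bV_{i-1} \otimes x_i^{-1}$, on which $\FF_i$ and $\FF_i'$ vanish. Thus $\DD_iT \cong T^\flat$ and $\DD_i'T=0$. The module $\DD_i'K$ embeds in $\DD_i'T$, and $\DD_iK$ is generated over $P_i$ by the image of $K$.
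\end{proof}

For a pattern $H$ containing $(i,i+1)$, define
\[H^{(i)} = \{(s_i(j), s_i(k)) : (j,k) \in H,\ (j,k) \neq (i,i+1)\}.\]
Column $i$ of $H^{(i)}$ is $H_{i+1} \setminus \{i\}$, and column $i+1$ is $H_i$. After interchanging the $i$th and $(i+1)$st tensor factors, we can therefore regard $T_H^\flat$ as the submodule of $T_{H^{(i)}}$ in which the factor $\Lambda^{|H_i|}V_i$ is replaced by $\Lambda^{|H_i|}V_{i-1}$. Under this identification,
\begin{equation} \label{eq-reflect}
s_i \cdot \kappa(e_H) = \pm e_{H^{(i)}}.
\end{equation}

\begin{prop} \label{prop-flat}
Let $T$ be as in \eqref{eq-T}. If $K \subset T$ is pure, then $K^\flat \subset T^\flat$ is pure, and $\ch K^\flat = \partial_i \ch K$.
\end{prop}
\begin{proof}
We first compute $\DD_iK_w$. By Lemma~\ref{lem-contract}, $\DD_i'K_w=0$, so $\ch \DD_iK_w = \partial_i\Sch_w$. If $w(i)<w(i+1)$, this shows that $\DD_iK_w=0$. Otherwise $\Inv(w)^{(i)} = \Inv(ws_i)$, so the quotient $K_w^\flat$ of $\DD_iK_w$ contains $K_{ws_i}$ by \eqref{eq-reflect}. Comparing dimensions gives $\DD_iK_w \cong K_{ws_i}$.

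It follows that $\DD_i'$ vanishes on KP-filtered modules and that $\DD_i$ takes them to KP-filtered modules. Hence
\[0 \to \DD_iK \to T^\flat \to \DD_i(T/K) \to 0\]
is exact, and its outer terms are KP-filtered. By Lemma~\ref{lem-contract}, the first term is $K^\flat$.
\end{proof}

The role of nested rows in the next result goes back to \cite{KP, Magyar}; see also \cite{Anderson}. The hypothesis on columns is what controls the quotient.

\begin{prop} \label{prop-exchange}
Let $H$ be a pure pattern containing $(i,i+1)$. Suppose that
\begin{enumerate}[(a)]
\item $(i+1,j) \in H$ implies $(i,j) \in H$; and
\item either $H_i = \varnothing$ or $H_{i+1} = [i]$.
\end{enumerate}
Then $H^{(i)}$ is pure, and $\ch K_{H^{(i)}} = \partial_i \ch K_H$.
\end{prop}
\begin{proof}
Let $U$ be the root subgroup consisting of the maps $e_{i+1} \mapsto e_{i+1}+te_i$. By (a), it fixes $\kappa(e_H)$. Since $Bs_iU$ is dense in $P_i$, the $P_i$-module generated by $\kappa(e_H)$ is the $B$-module generated by $s_i \cdot \kappa(e_H)$. Thus $K_H^\flat = K_{H^{(i)}}$ by \eqref{eq-reflect}.

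By Proposition~\ref{prop-flat}, it remains to show that $T_{H^{(i)}}/T_H^\flat$ is KP-filtered. If $H_i = \varnothing$, this quotient is zero. Otherwise $H_{i+1}=[i]$. The quotient is then the tensor product of the factors $\Lambda^{|H_j|}V_{j-1}$ for $j \neq i, i+1$ with
\[\Lambda^{i-1}V_{i-1} \otimes \bigl(\Lambda^{|H_i|}V_i / \Lambda^{|H_i|}V_{i-1}\bigr) \cong \Lambda^iV_i \otimes \Lambda^{|H_i|-1}V_{i-1}.\]
This is KP-filtered by Theorem~\ref{thm-KP}.
\end{proof}

\subsection{Insertion}
Let $H$ be a pattern of size $p$, let $I = \{i_1 < \dots < i_p\} \subset [N]$, and let $J = [N] \setminus I$. Define a pattern of size $N$ by
\[H^I = \{(i_t,i_q) : (t,q) \in H\} \cup \{(j,i) \in J \times I : j<i\}.\]
Its columns indexed by $J$ are empty, and $\Inv(u)^I = \Inv(u^I)$ for $u \in S_p$.

\begin{prop} \label{prop-insert}
If $H$ is pure, then $H^I$ is pure, and $\ch K_{H^I} = \iota_I(\ch K_H)$.
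\end{prop}
\begin{proof}
We begin with the case $J = [s]$. If $B$ acts on a module $M$ through its upper left $p \times p$ block, write $M^+$ for the module on which it acts through the block $I \times I$ instead. For example, $V_q^+ = V_{s+q}/V_s$. Put $\delta = \Lambda^sV_s$ and $b_q = |H_q|$. Wedging with $e_{[s]}$ gives inclusions
\[A_q := \delta \otimes (\Lambda^{b_q}V_{q-1})^+ \ \subset\ C_q := \Lambda^{s+b_q}V_{s+q-1} \qquad (1 \leq q \leq p).\]
We have $T_{H^I} = \bigotimes_q C_q$. Its submodule $\bigotimes_q A_q$ is $\delta^{\otimes p} \otimes T_H^+$, and $K_{H^I} = \delta^{\otimes p} \otimes K_H^+$. Applied to inversion sets, the last identity says that $\delta^{\otimes p} \otimes K_u^+ = K_{u^I}$ for $u \in S_p$. So $K_{H^I}$ has the stated character and is pure in $\bigotimes_q A_q$.

We must show that $\bigotimes_q C_q / \bigotimes_q A_q$ is KP-filtered. For this we use a variant of the identity above:
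\begin{equation} \label{eq-shift}
\delta^{\otimes (q-1)} \otimes K_u^+ \text{ is a KP module for every } u \in S_q.
\end{equation}
To see this, let $w$ begin with $q, q+1, \dots, q+s-1$ and continue with $u(1), \dots, u(q)$, except that the entry $q$ of $u$ is replaced by $q+s$. The column of $\Inv(u)$ belonging to the entry $q$ is empty. The set $\Inv(w)$ is obtained by shifting $\Inv(u)$ by $s$ and adding $[s]$ to each of the other $q-1$ columns. Hence $K_w$ is the module in \eqref{eq-shift}.

Now $\bigotimes_q C_q / \bigotimes_q A_q$ is filtered by the modules
\[A_1 \otimes \dots \otimes A_{q-1} \otimes (C_q/A_q) \otimes C_{q+1} \otimes \dots \otimes C_p,\]
and $C_q/A_q$ is filtered by the modules $\Lambda^{s-t}V_s \otimes (\Lambda^{b_q+t}V_{q-1})^+$ for $1 \leq t \leq s$. Each of the resulting pieces is the tensor product of $\Lambda^{s-t}V_s \otimes C_{q+1} \otimes \dots \otimes C_p$ with $\delta^{\otimes(q-1)} \otimes M^+$, where
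\[M = \Lambda^{b_1}V_0 \otimes \dots \otimes \Lambda^{b_{q-1}}V_{q-2} \otimes \Lambda^{b_q+t}V_{q-1}.\]
Either $M=0$, or $M = T_{H'}$ for a pattern $H'$ of size $q$. So $M$ is filtered by modules $K_u$ with $u \in S_q$, and each piece is KP-filtered by \eqref{eq-shift} and Theorem~\ref{thm-KP}.

Any other set $I$ is reached from this case by steps that replace $I$ with $s_iI$, where $i \in J$ and $i+1 \in I$. In such a step, $H^I$ contains $(i,i+1)$, its $i$th column is empty, and its $i$th row contains every $j \in I$ with $j>i$. Thus Proposition~\ref{prop-exchange} applies. Since $(H^I)^{(i)} = H^{s_iI}$ and $\partial_i\Sch_{u^I} = \Sch_{u^{s_iI}}$, the result follows.
\end{proof}

\subsection{Shuffles}
The next proposition is the one that handles branch points.

\begin{prop} \label{prop-shuffle}
Let $[N] = I \sqcup J$, and let $H'$ and $H''$ be pure patterns of sizes $|I|$ and $|J|$. Then $H = (H')^I \cup (H'')^J$ is pure, and
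\[\ch K_H = \iota_I(\ch K_{H'}) \cdot \iota_J(\ch K_{H''}).\]
\end{prop}
\begin{proof}
Write $K_1 \subset T_1$ for the modules of $(H')^I$ and $K_2 \subset T_2$ for those of $(H'')^J$. Let $\ell_1$ and $\ell_2$ be the lines spanned by their generators. The two patterns use disjoint sets of columns, so $T_H = T_1 \otimes T_2$ and $e_H$ spans $\ell_1 \otimes \ell_2$. We claim that $K_H = K_1 \otimes K_2$.

We may take $B$ to have size $N$. Let $E_J$ be the span of the $e_j$ with $j \in J$, and let $B_J$ be the subgroup of those $g \in B$ for which the image of $g-1$ lies in $E_J$. For $i \in I$, the $i$th tensor factor of $\ell_1$ is the wedge of a basis of $E_J \cap V_{i-1}$ with some further vectors of $V_{i-1}$. An element of $B_J$ preserves $E_J \cap V_{i-1}$ and acts trivially on $V_{i-1}$ modulo this subspace. Therefore $B_J$ stabilizes $\ell_1$. Likewise $B_I$ stabilizes $\ell_2$.

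The groups $B_I$ and $B_J$ intersect trivially, and their dimensions add up to $\dim B$. Hence $B_IB_J$ is dense in $B$, and a dense set of pairs $(g_1,g_2) \in B \times B$ satisfy $g_1 = g_2xy$ for some $x \in B_I$ and $y \in B_J$. For such a pair,
\[g_1\ell_1 \otimes g_2\ell_2 = g_2x \cdot (\ell_1 \otimes \ell_2) \subset K_H.\]
These lines span $K_1 \otimes K_2$, which proves the claim.

The quotient $T_H/K_H$ is filtered by $K_1 \otimes (T_2/K_2)$ and $(T_1/K_1) \otimes T_2$. The result now follows from Proposition~\ref{prop-insert} and Theorem~\ref{thm-KP}.
\end{proof}

\subsection{Weyl filtrations}
For a diagram $D \subset [r] \times [m]$, let $H(D)$ be the pattern of size $r+m$ that contains all pairs $i<j$ except the pairs $(a,r+c)$ with $(a,c) \in D$.

\begin{prop} \label{prop-weyl}
Suppose that $H(D)$ is pure. Then $W_D$ has a Weyl filtration, and the number of times that $W_\lambda$ occurs in it is the coefficient of $\Sch_{w_\lambda}$ in $\ch K_{H(D)}$.
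\end{prop}
\begin{proof}
Put $H = H(D)$, so that
\[T_H = \bigotimes_{j=1}^r \Lambda^{j-1}V_{j-1} \otimes \bigotimes_{c=1}^m \Lambda^{|\ov D_c|+c-1}V_{r+c-1}.\]
We apply Proposition~\ref{prop-flat} repeatedly to $K_H \subset T_H$, in two stages. At every step exactly one tensor factor will involve $V_i$, so the ambient module will have the form \eqref{eq-T}.

In the first stage, for $c = 2, \dots, m$ in turn, we use the indices $i = r+c-1, \dots, r+1$. These steps change the factor of column $c$ into $\Lambda^{|\ov D_c|}V_r$ by deleting $e_{r+c-1}, \dots, e_{r+1}$ from the generator. After $e_i$ has been deleted, each factor of the generator contains both or neither of $e_i$ and $e_{i+1}$. The line spanned by the generator is then stable under $s_i$ and the root subgroup $U$, so it generates the same submodule over $P_i$ as over $B$. At the end of this stage, the ambient module is $\bigotimes_j \Lambda^{j-1}V_{j-1} \otimes \ov T$, where $\ov T = \bigotimes_c \Lambda^{|\ov D_c|}V_r$. Our submodule is the first factor, which is one-dimensional, tensored with the span of $Be_{\ov D}$.

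In the second stage, for $j = 2, \dots, r$ in turn, we use the indices $i = j-1, \dots, 1$. These steps remove the one-dimensional factors, and each of them replaces the current subspace of $\ov T$ by the $P_i$-module that it generates. The indices form a reduced word for the longest element of $S_r$, so we end with $W_{\ov D} \subset \ov T$.

The two stages together form a reduced word for $z$. Thus $W_{\ov D}$ is KP-filtered, with character $\partial_z \ch K_H$. By \eqref{eq-grass}, its factors are the modules $K_{w_\lambda z}$, with the multiplicities in the statement. The nonempty columns of $\Inv(w_\lambda z)$ are final segments of $[r]$, so the generator of $K_{w_\lambda z}$ is a lowest weight vector for $\GL_r$. Hence $K_{w_\lambda z}$ is the restriction of $W_{\lambda^\vee}$ to $B$.

A homomorphism between $\GL_r$-modules that is linear over a Borel subgroup is $\GL_r$-linear \cite[II.4.7]{Jantzen}. So the first term of the KP filtration of $W_{\ov D}$ is a $\GL_r$-submodule isomorphic to some $W_{\lambda^\vee}$, and by induction the whole filtration is a Weyl filtration. Finally, apply \eqref{eq-complement} to $D$ and to each $\lambda$.
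\end{proof}

\section{Decomposition}

In this section we define network diagrams and use the results of \S3 to decompose their Specht modules.

\subsection{Chordal networks}
Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{defn}
A \emph{chordal network} is an acyclic orientation of a finite chordal graph. A vertex \emph{reaches} another if there is a directed path, possibly of length zero, from the first to the second.

A diagram $D$ is a \emph{network diagram} if its rows and columns can be placed at vertices of a chordal network so that $(a,c) \in D$ exactly when row $a$ reaches column $c$. Any number of rows and columns may share a vertex.
\end{defn}

A chordal graph is obtained by gluing cliques along a tree, and an acyclic orientation orders each clique linearly. One may therefore think of a chordal network as a tree of chains.

We will assemble a network diagram from its rows and columns, which we call \emph{letters}. A \emph{word} is a sequence of distinct letters.

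\begin{defn}
A word is \emph{constructible} if it can be obtained from words of length one by the following two moves.
\begin{itemize}
\item \emph{Exchange.} If a column $c$ is immediately followed by a row $a$, and $(a,c) \in D$, interchange them.
\item \emph{Merge.} Shuffle two words that have no letter in common. Whenever $(a,c) \in D$ with $a$ in one word and $c$ in the other, $c$ must precede $a$ in the result.
\end{itemize}
A \emph{construction} of $D$ is a derivation, by these moves, of a word that lists all the rows followed by all the columns.
\end{defn}

A construction has $r+m-1$ merges. It has at most $n$ exchanges, since no pair of letters is exchanged twice.

\begin{prop} \label{prop-construct}
Every network diagram has a construction, and one can be found from the network in polynomial time.
\end{prop}
\begin{proof}
Let $Q$ be a clique of the network, with its vertices ordered as $q_1 \to \dots \to q_k$. For a row $a$, let $h_Q(a)$ be the least $i$ such that $a$ reaches $q_i$, or $k+1$ if there is none. For a column $c$, let $h_Q(c) = i+\frac12$, where $i$ is the greatest index such that $q_i$ reaches $c$, or $i=0$ if there is none. Then $h_Q(a) < h_Q(c)$ if and only if some directed path from $a$ to $c$ meets $Q$. Call a word \emph{$Q$-sorted} if $h_Q$ weakly decreases along it.

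Let $X$ be a set of vertices, and let $Q$ be a clique, disjoint from $X$, that contains all the neighbors of $X$ outside $X$. We show by induction on $|X|$ that the letters placed in $X$, if there are any, form a constructible $Q$-sorted word. The proposition is the case where $X$ is the whole network and $Q = \varnothing$.

If $X$ is disconnected, write $X = X_1 \sqcup X_2$ with no edges between the two parts. Shuffle the words for $X_1$ and $X_2$ into a $Q$-sorted word. This is a legal merge, since every path between the two parts meets $Q$.

Now let $X$ be connected, and let $Q_0 \subset Q$ be its set of outside neighbors. Choose $v \in X$ with as many neighbors in $Q_0$ as possible. We claim that $v$ is adjacent to all of $Q_0$. Suppose that it is not adjacent to $q \in Q_0$, and take a shortest undirected path $v = v_0, \dots, v_t$ in $X$ that ends at a neighbor of $q$. Given a neighbor $q' \in Q_0$ of $v$, let $v_i$ be its last neighbor on the path. If $i<t$, then $q', v_i, \dots, v_t, q$ is an induced cycle of length at least four. So $i=t$ for every $q'$, and $v_t$ has more neighbors in $Q_0$ than $v$, a contradiction.

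Thus $Q' = Q_0 \cup \{v\}$ is a clique, and by induction the letters in $X \setminus \{v\}$ form a constructible $Q'$-sorted word. Merge in the letters placed at $v$ one at a time, keeping the word $Q'$-sorted. These merges are legal because $v \in Q'$. Every path between $X$ and $Q$ meets $Q'$, so the resulting word has the following properties.
\begin{enumerate}[(i)]
\item The function $h_Q$ weakly decreases along the rows, and also along the columns.
\item If $h_Q(a) < h_Q(c)$, then column $c$ precedes row $a$.
\item If column $c$ precedes row $a$, then $(a,c) \in D$.
\end{enumerate}
If the word is not $Q$-sorted, then $h_Q$ increases between two adjacent letters. By (i) and (ii), these are a column followed by a row, and by (iii) we may exchange them. The exchange preserves (i)--(iii), so repeating it leads to a $Q$-sorted word.

Each step of this argument can be carried out in polynomial time, and each vertex is chosen as $v$ only once.
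\end{proof}

\subsection{The rule}
Fix a construction of $D$.

\begin{defn}
A \emph{labeling} assigns a permutation in $S_N$ to each word of length $N$ in the construction, subject to one condition. If a word with label $w$ undergoes an exchange in positions $i$ and $i+1$, then $w(i)>w(i+1)$, and the new word has label $ws_i$.

Suppose that two words with labels $u$ and $v$ are merged into a word with label $w$, in which they occupy the sets of positions $I$ and $J$. The \emph{weight} of this merge is the structure constant $c^w_{u^I,v^J}$. The weight of a labeling is the product of the weights of its merges.
\end{defn}

For a partition $\lambda$ of $n$ that fits in $[r] \times [m]$, let $c^D_\lambda$ be the total weight of the labelings in which the final word has label $w_\lambda$. For other $\lambda$, let $c^D_\lambda = 0$. We can now prove our main result, which shows in particular that these numbers do not depend on the construction.

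\begin{thm} \label{thm-main}
Let $D$ be a network diagram, and let $\kk$ have any characteristic.
\begin{enumerate}[(a)]
\item The module $W_D$ has a Weyl filtration in which $W_\lambda$ occurs $c^D_\lambda$ times. Equivalently, the Schur module of $D$ has a good filtration with these multiplicities.
\item The module $S^D$ has a Specht series in which $S^\lambda$ occurs $c^D_\lambda$ times. In particular, $\dim S^D$ is independent of $\kk$, and over $\CC$ we have
\[S^D \cong \bigoplus_\lambda c^D_\lambda\, S^\lambda.\]
\end{enumerate}
\end{thm}
\begin{proof}
To a word $\omega$ of length $N$, attach the pattern $H(\omega)$ that contains all pairs $i<j$ in $[N]$ except those for which $\omega_i$ is a row, $\omega_j$ is a column, and $(\omega_i,\omega_j) \in D$. We claim that for each word $\omega$ in the construction, $H(\omega)$ is pure. We also claim that the coefficient of $\Sch_w$ in $\ch K_{H(\omega)}$ is the total weight of the labelings of the derivation of $\omega$ that end with $w$. Both claims are clear for words of length one.

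Suppose that $\omega'$ comes from $\omega$ by an exchange in positions $i$ and $i+1$, and put $H = H(\omega)$. Since $\omega_i$ is a column, $H$ contains $(i,j)$ for all $j>i$. Since $\omega_{i+1}$ is a row, $H_{i+1} = [i]$. The exchanged pair is a box of $D$, so $H(\omega') = H^{(i)}$. By Proposition~\ref{prop-exchange}, $H(\omega')$ is pure and $\ch K_{H(\omega')} = \partial_i \ch K_H$. This agrees with the condition on labelings.

Suppose that $\omega$ is a merge of $\omega'$ and $\omega''$, which occupy the positions $I$ and $J$. By the condition on merges, $H(\omega)$ contains every pair $i<j$ that has one entry in $I$ and one in $J$. Thus $H(\omega) = H(\omega')^I \cup H(\omega'')^J$. By Proposition~\ref{prop-shuffle}, this pattern is pure, and its character is obtained by the bilinear operation
\[(\Sch_u, \Sch_v) \mapsto \Sch_{u^I}\Sch_{v^J} = \sum_w c^w_{u^I,v^J}\Sch_w.\]
The permutations that occur in the character lie in $S_N$, as noted in \S2.3. This proves the claims.

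After the rows and columns are renumbered, the pattern of the final word is $H(D)$. Part (a) therefore follows from Proposition~\ref{prop-weyl}.

For (b), append empty rows to obtain a diagram $D'$ with at least $n$ rows. It is a network diagram, because the new rows can be placed at a new isolated vertex. By part (a) and Lemma~\ref{lem-schur}(a), the module $S^D = S^{D'}$ has a Specht series with multiplicities $c^{D'}_\lambda$. By Lemma~\ref{lem-schur}(b), we have $c^{D'}_\lambda = c^D_\lambda$ when $\lambda$ has at most $r$ parts. If $\lambda$ has more than $r$ parts, take $\kk = \CC$, which does not affect $c^{D'}_\lambda$. Since $S^D$ lies in a permutation module on tabloids with $r$ rows, Young's rule gives $c^{D'}_\lambda = 0$.
\end{proof}

\begin{ex}
Let $D$ be the diagram below, with rows $a,b$ and columns $x,y,z$.
\[\ydiagram{2,1+2}\]
Merging $x$ with $a$ gives the word $xa$ with label $21$, and an exchange gives $ax$ with label $12$. We obtain $bz$ in the same way. Next, merge these two words into $abxz$. Here $I = \{1,3\}$ and $J = \{2,4\}$, and
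\[\Sch_{1324}\Sch_{3142} = \Sch_{4132} + \Sch_{3412} + \Sch_{3241}.\]
Merging $y$ in at the front gives $yabxz$, with possible labels $54132$, $53412$, and $53241$. Two exchanges lead to the final word $abyxz$, with labels $41532$, $34512$, and $32541$. The first of these is $w_{(3,1)}$ and the last is $w_{(2,2)}$, while the second is not of the form $w_\lambda$. Hence $S^D$ has a Specht series with factors $S^{(3,1)}$ and $S^{(2,2)}$.
\end{ex}

Each weight in the rule is the size of an explicit set, by either \cite[Theorem 1.3]{Lam} or Theorem~\ref{thm-HY}. The second choice makes the rule efficiently verifiable.

\begin{cor} \label{cor-sharpP}
The function that sends a partition $\lambda$, together with a chordal network on which the rows and columns of $D$ are placed, to the multiplicity of $S^\lambda$ in $S^D$ over $\CC$ belongs to $\#\mathrm P$.
\end{cor}
\begin{proof}
Compute a construction as in Proposition~\ref{prop-construct}. If $\lambda$ is not a partition of $n$ fitting in $[r] \times [m]$, accept no witness. Otherwise, a witness consists of a labeling that ends with $w_\lambda$ and, for each merge, one of the strings counted by its weight in Theorem~\ref{thm-HY}. There are at most $r+m+n$ moves, and each permutation has size at most $r+m$. So witnesses have polynomial length and can be checked in polynomial time. There are $c^D_\lambda$ of them.
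\end{proof}

\subsection{Relation to previous results}
The bipartite graph of $D$ joins row $a$ to column $c$ when $(a,c) \in D$, and $D$ is a \emph{forest diagram} if this graph has no cycle. A diagram is \emph{northwest} if it contains $(a,c)$ whenever it contains $(a,c')$ and $(a',c)$ for some $a'>a$ and $c'>c$. Both classes fit into the following family.

\begin{prop} \label{prop-tree}
Place the rows and columns of $D$ at vertices of an oriented forest $F$, and give each of them an integer height. Suppose that $(a,c) \in D$ exactly when $a$ reaches $c$ in $F$ and the height of $a$ is at most that of $c$. Then $D$ is a network diagram.
\end{prop}
\begin{proof}
Take as vertices the pairs $(t,i)$, where $t \in F$ and $i$ is one of the heights. Draw arcs $(t,i) \to (t,j)$ for $i<j$, and arcs $(t,i) \to (t',j)$ for $i \leq j$ whenever $t \to t'$ is an arc of $F$. This orientation is acyclic, and reachability in it is the product order.

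The part of the graph lying over one arc $t \to t'$ is a union of two cliques, and the neighborhoods of the vertices of one clique in the other are nested. An induced cycle of length at least four would use exactly two vertices from each clique, which the nesting rules out. So this part is chordal. The whole graph is obtained by gluing such parts along cliques according to $F$, and this preserves chordality.
\end{proof}

\begin{cor}
Theorem~\ref{thm-main} and Corollary~\ref{cor-sharpP} apply to all forest diagrams and all northwest diagrams.
\end{cor}
\begin{proof}
For a forest diagram, let $F$ be its bipartite graph, oriented from rows to columns, and make all heights equal.

For a northwest diagram, let $\rho(a)$ be the last column that meets row $a$, and let $\beta(c)$ be the last row that meets column $c$. We take these to be $0$ for empty rows and columns. Then $(a,c) \in D$ if and only if $a \leq \beta(c)$ and $c \leq \rho(a)$. Let $F$ be the path $0 \to 1 \to \dots \to r$. Place row $a$ at vertex $a$ with height $-\rho(a)$, and place column $c$ at vertex $\beta(c)$ with height $-c$.
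\end{proof}

Thus the two classes studied in \cite{LiuBranching} arise from the two degenerate cases of Proposition~\ref{prop-tree}, in which either the heights are constant or the forest is a directed path. For northwest diagrams the multiplicities agree with those of \cite{RS2}, which has a simpler rule for this case.

\subsection{The class of network diagrams}
The class of network diagrams is closed under deleting rows and columns, under repeating them, and under transposition. The first two operations only change the placement of the letters, and the third reverses all arcs. Repeating rows and columns takes one out of the class of forests, and such diagrams are in general not equivalent to northwest diagrams either.

The class is also closed under gluing. Given two chordal networks and a clique of the same size in each, identify the two cliques in the way that preserves their linear orders. The result is chordal. It is also acyclic, since a path that leaves the common clique can only return to it at a later vertex. Starting from northwest diagrams, one may repeat this operation along an arbitrary tree.

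Finally, $W_{\ov D}$ has a Weyl filtration whenever $W_D$ does, by \eqref{eq-complement}. So Theorem~\ref{thm-main} also gives Specht series and a positive rule for the complements of network diagrams, with $\lambda$ replaced by $\lambda^\vee$.

\section{Concluding Remarks}
We have shown that the Specht module of a network diagram has a Specht series in every characteristic, and that its multiplicities are given by a positive rule that can be verified in polynomial time. The proof makes no use of a branching rule, and we do not claim that network diagrams branch completely.

The most natural remaining question is whether the same conclusions hold for all completely branching diagrams, or more generally for the $\Gamma$-freeable diagrams of \cite{LiuBranching}. Our argument applies to any diagram that has a construction. For a diagram without one, some further operation on pure patterns would be needed.

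It would also be interesting to combine Theorem~\ref{thm-main} with the results on percentage-avoiding diagrams in \cite{RS2} and on affine permutation diagrams in \cite{Pawlowski}, which it does not subsume. Lastly, the only structure constants in our rule are those of the form $c^w_{u^I,v^J}$, and they are summed against very particular coefficients. We do not know whether these sums have a simpler description by tableaux or puzzles, or whether they are as hard to describe as Schubert structure constants in general.

\begin{thebibliography}{99}

\bibitem{Anderson}
D.~Anderson, Filtrations and recursions for Schubert modules, preprint, 2024.

\bibitem{BergeronSottile}
N.~Bergeron and F.~Sottile, Schubert polynomials, the Bruhat order, and the geometry of flag manifolds, \emph{Duke Math. J.} 95 (1998), 373--423.

\bibitem{Hodges}
R.~Hodges, Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations, arXiv:2609.28169.

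\bibitem{HodgesYin}
R.~Hodges and H.~Yin, The weight of three flags, arXiv:2612.45309.

\bibitem{JamesPeel}
G.~D. James and M.~H. Peel, Specht series for skew representations of symmetric groups, \emph{J. Algebra} 56 (1979), 343--364.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, American Mathematical Society, 2003.

\bibitem{Kraskiewicz}
W.~Kra\'skiewicz, Reduced decompositions in Weyl groups, \emph{European J. Combin.} 16 (1995), 293--313.

\bibitem{KP}
W.~Kra\'skiewicz and P.~Pragacz, Schubert functors and Schubert polynomials, \emph{European J. Combin.} 25 (2004), 1327--1344.

\bibitem{Lam}
T.~Lam, A combinatorial rule for Schubert multiplication, arXiv:2612.22673.

\bibitem{LiuForests}
R.~I. Liu, Matching polytopes and Specht modules, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1089--1107.

\bibitem{LiuBranching}
R.~I. Liu, Complete branching rules for Specht modules, arXiv:1507.07287.

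\bibitem{Macdonald}
I.~G. Macdonald, \emph{Notes on Schubert Polynomials}, Publications du LaCIM 6, 1991.

\bibitem{Magyar}
P.~Magyar, Borel--Weil theorem for configuration varieties and Schur modules, \emph{Adv. Math.} 134 (1998), 328--366.

\bibitem{Pawlowski}
B.~Pawlowski, A representation-theoretic interpretation of positroid classes, \emph{Adv. Math.} 429 (2023).

\bibitem{RS1}
V.~Reiner and M.~Shimozono, Specht series for column-convex diagrams, \emph{J. Algebra} 174 (1995), 489--522.

\bibitem{RS2}
V.~Reiner and M.~Shimozono, Percentage-avoiding, northwest shapes and peelable tableaux, \emph{J. Combin. Theory Ser. A} 82 (1998), 1--73.

\bibitem{Watanabe}
M.~Watanabe, Tensor product of Kra\'skiewicz--Pragacz modules, \emph{J. Algebra} 443 (2015), 422--429.

\end{thebibliography}
\end{document}
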